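\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{result}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Ric}{\mathit{Ric}}
\newcommand{\Scal}{\mathit{Scal}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pcm}{\check p_{\mathrm c}}
\newcommand{\pcp}{\hat p_{\mathrm c}}
\newcommand{\nrho}{\tilde\rho}

\begin{document}
\title{Hamiltonian 2-forms and the Dolbeault operator}
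\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the Apostolov--Calderbank--Gauduchon classification
of K\"ahler metrics with a hamiltonian $2$-form, including the converse and the
extremal, weakly Bochner-flat and Bochner-flat cases. The defining equation is
read as a formula for $\db A$, where $A$ is a hermitian endomorphism. A single
criterion then yields both the normal form and its converse, without K\"ahler
reduction or projective equivalence. The curvature conditions follow from
Lagrange interpolation and a commutator identity.
\end{abstract}
\maketitle

Let $(M,g,J,\omega)$ be a K\"ahler manifold of real dimension $2m$. A real
$(1,1)$-form $\phi$, with trace $\sigma=\tr_\omega\phi$, is called
\emph{hamiltonian} if
\begin{equation}\label{eq:ham}
\nabla_X\phi=\tfrac12\bigl(d\sigma\wedge g(JX,\cdot)-d^c\sigma\wedge
g(X,\cdot)\bigr)
\end{equation}
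for every vector field $X$. For $m=1$ this says nothing, and one asks instead
that $\sigma$ be a Killing potential. The notion is due to Apostolov,
Calderbank and Gauduchon~\cite{ACG}. They found the local form of every
K\"ahler metric carrying such a $2$-form, and they described the extremal,
weakly Bochner-flat and Bochner-flat cases, the last of which recovers the
local classification of Bryant~\cite{Bryant}. The purpose of this paper is to
give a short proof of the whole of their theorem.

We know of two earlier proofs of the normal form. Both divide by the commuting
Killing fields attached to $\phi$. In~\cite{ACG} the metric is written in
Pedersen--Poon form, and the torus action is shown to be rigid, with semisimple
quotient and orthotoric fibres. The converse is a separate calculation with the
Levi-Civita connection, and the Bochner-flat case uses the prolongation
of~\eqref{eq:ham} and the Gray--O'Neill formulae. Bolsinov, Matveev and
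Rosemann~\cite{BMR}, who allow any signature, pass to the real quotient and
apply the classification of projectively equivalent metrics. On this basis
Bolsinov and Rosemann~\cite{BR} treat the weakly Bochner-flat and Bochner-flat
cases. For Bochner-flat metrics alone there is also an approach through CR
geometry, for which we refer to~\cite{KSS} and the references there.

The present proof uses no group action. If $A$ is the endomorphism of
$T^{1,0}M$ corresponding to $\phi$, and $\Lambda=\grad^{1,0}\sigma$,
then~\eqref{eq:ham} amounts to
\[
(\db_{\bar Y}A)Z=g(Z,\bar Y)\,\Lambda,
\]
in which no connection appears. The vectors $\Lambda,A\Lambda,A^2\Lambda,\dots$
span a holomorphic subbundle $\cV$ over a dense open set. Modulo $\cV$ the
endomorphism $A$ is holomorphic, so its eigenvalues there, being real, are
constant. What remains of the equation prescribes $\db$ of a coframe of $\cV$.
The real part of this prescription separates the variables, and the imaginary
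part is the structure equation of the normal form. The calculation is
reversible, so it proves the converse too. For the curvature, one
interpolation formula computes both the Ricci form and $dd^c\sigma$, and the
Bochner tensor is controlled by its commutator with $A$.

Several ingredients are known, although we prove all that we use.
Lemma~\ref{l:bianchi}, Propositions~\ref{p:wbfham} and~\ref{p:hol}, the
formulae of Proposition~\ref{p:ricci}, and the polynomiality argument in
Proposition~\ref{p:ext} come from~\cite{ACG}. For monomials,
Lemma~\ref{l:interp} corresponds to the potentials found there in \S4.2. The
equation for $A$, the holomorphy of $\Lambda$ and the
identity~\eqref{eq:RA} go back to the work of Domashev and
Mike\v s~\cite{DM} on c-projective equivalence. The equation and its Killing
fields are treated in complex notation in~\cite{CEMN}. The idea of
using~\eqref{eq:RA} to recognize special curvature is found
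in~\cite[\S2]{CMR} and, for Bochner-flat metrics, in~\cite{BR}. What we believe
to be new is the derivation of the normal form and its converse from
Proposition~\ref{p:sep} and Lemma~\ref{l:crit}, and the uniform treatment of
the curvature by Lemma~\ref{l:interp}.

The paper is arranged as follows. Section~\ref{s:curv} fixes conventions and
recalls the Bochner tensor. Section~\ref{s:ham} puts~\eqref{eq:ham} in complex
form. The normal form and its converse occupy section~\ref{s:class}, and the
three curvature conditions section~\ref{s:special}.

To state the result, let $p(t)=\det(t-A)$ be the \emph{momentum polynomial}.
The \emph{order} $\ell$ of $\phi$ is the largest dimension, over the points of
$M$, of the span of the vectors $J\grad p(t)$, $t\in\R$. It will turn out that
$p$ has $\ell$ non-constant roots $\xi_1,\dots,\xi_\ell$. We put
\[
q(t)=\prod_{j=1}^\ell(t-\xi_j)=\sum_{r=0}^\ell(-1)^r\sigma_rt^{\ell-r},
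\qquad\sigma_r=0\quad(r>\ell),
\]
and write $\sigma_r(\hat\xi_j)$ for the elementary symmetric functions of the
$\xi_k$ with $k\ne j$. (In~\cite{ACG}, $q$ is called $p_{\mathrm{nc}}$.) The
letters $\xi,\eta$ without subscripts run over the $N$ distinct constant roots,
which have multiplicities $m_\xi$. We set $\check m=\ell+N$, $\hat m=\ell-N$
and
\[
\pc=\prod_\xi(t-\xi)^{m_\xi},\qquad
\pcm=\prod_\xi(t-\xi)^{m_\xi-1},\qquad
\pcp=\prod_\xi(t-\xi)^{m_\xi+1}.
\]
Finally $\rho$ is the Ricci form, and
$\nrho=\rho-\frac{\Scal}{2(m+1)}\,\omega$.

\begin{result}[Apostolov--Calderbank--Gauduchon]
Let $\phi$ be a hamiltonian $2$-form of order $\ell$ on a connected K\"ahler
$2m$-manifold $M$. Then $p=\pc\,q$ on a dense open set $M^0$. Near each point
of $M^0$ there are functions $F_1,\dots,F_\ell$ of one variable, $1$-forms
$\theta_1,\dots,\theta_\ell$, and positive or negative definite K\"ahler
structures $(g_\xi,\omega_\xi)$ on $2m_\xi$-manifolds $S_\xi$, such that
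\begin{equation}\label{eq:nf}\begin{gathered}
g=\sum_\xi q(\xi)g_\xi+\sum_j\frac{p'(\xi_j)}{F_j(\xi_j)}\,d\xi_j^2
+\sum_j\frac{F_j(\xi_j)}{p'(\xi_j)}
\Bigl(\sum_r\sigma_{r-1}(\hat\xi_j)\theta_r\Bigr)^2,\\
\omega=\sum_\xi q(\xi)\omega_\xi+\sum_rd\sigma_r\wedge\theta_r,\qquad
d\theta_r=\sum_\xi(-1)^r\xi^{\ell-r}\omega_\xi,\\
Jd\xi_j=\frac{F_j(\xi_j)}{p'(\xi_j)}\sum_r\sigma_{r-1}(\hat\xi_j)\theta_r,
\qquad
J\theta_r=(-1)^r\sum_j\frac{\pc(\xi_j)}{F_j(\xi_j)}\,\xi_j^{\ell-r}d\xi_j,
\end{gathered}\end{equation}
where $j$ and $r$ run from $1$ to $\ell$, and
\begin{equation}\label{eq:phi}
\phi=\sum_\xi\xi\,q(\xi)\omega_\xi
+\sum_r(\sigma_r\,d\sigma_1-d\sigma_{r+1})\wedge\theta_r.
\end{equation}
Conversely, any metric of the form~\eqref{eq:nf} is K\"ahler,
and~\eqref{eq:phi} is a hamiltonian $2$-form of order $\ell$ for it.

Write $\Scal_\xi$ for the scalar curvature of $g_\xi$, so that
$\Scal_{\pm g_\xi}=\pm\Scal_\xi$. In \textup{(ii)} and \textup{(iii)} let
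$m\ge2$.
\begin{enumerate}
\item The metric is extremal, with $\grad\Scal$ tangent to the fibres over
$\prod_\xi S_\xi$, if and only if there is a polynomial
$a(t)=\sum_{r=0}^{\check m}a_rt^{\check m-r}$ such that, for all $j$ and $\xi$,
\[
F_j''=\pcm\,a,\qquad\Scal_\xi=-a(\xi)\Big/\prod_{\eta\ne\xi}(\xi-\eta).
\]
Then $\Scal$ is constant exactly when $a_0=0$, and zero exactly when
$a_0=a_1=0$.

\item The form $\nrho$ is a constant linear combination of $\phi$ and $\omega$
if and only if there is a polynomial $b(t)=\sum_{r=-1}^\ell b_rt^{\ell-r}$ such
that, for all $j$ and $\xi$,
\[
F_j'=\pc\,b,\qquad\text{$g_\xi$ is K\"ahler--Einstein,}\qquad
\Scal_\xi=-m_\xi\,b(\xi).
\]
Then $g$ is weakly Bochner-flat. It is K\"ahler--Einstein exactly when
$b_{-1}=0$, and Ricci-flat exactly when $b_{-1}=b_0=0$. Every weakly
Bochner-flat metric is of this kind, with $\phi=\nrho$.

\item The metric is Bochner-flat, with $\nrho$ a constant linear combination of
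$\phi$ and $\omega$, if and only if there is a polynomial
$c(t)=\sum_{r=-2}^{\hat m}c_rt^{\hat m-r}$ such that $F_j=\pcp\,c$ for all $j$,
and each $g_\xi$ has constant holomorphic sectional curvature
\[
\frac{\Scal_\xi}{m_\xi(m_\xi+1)}=-c(\xi)\prod_{\eta\ne\xi}(\xi-\eta).
\]
Then $g$ has constant holomorphic sectional curvature exactly when $c_{-2}=0$,
and is flat exactly when $c_{-2}=c_{-1}=0$. Every Bochner-flat metric is of
this kind, with $\phi=\nrho$.
\end{enumerate}
\end{result}

Coefficients outside the stated ranges are zero. If $\ell=0$ there are no
$F_j$, and the conditions need not determine $a$, $b$ or $c$. The assertions
about their coefficients then refer to the choice of least degree. The
restriction $m\ge2$ is also made in~\cite[\S\S5.3--5.4]{ACG}. The theorem is the
union of Theorems~\ref{t:one} and~\ref{t:two} and
Propositions~\ref{p:ext}--\ref{p:bf}. Apart from textbook complex differential
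geometry, for which see~\cite{Kob}, the proof is self-contained.

\tableofcontents

\section{K\"ahler curvature in complex notation}\label{s:curv}

\subsection{Conventions}

We have $\omega=g(J\cdot,\cdot)$, $J\alpha=-\alpha\circ J$ for $1$-forms, and
$d^c=Jd$. Thus $2\partial f=df+i\,d^cf$ and $dd^c=2i\partial\db$. Let
$T=T^{1,0}M$, with the hermitian metric $\ip{X,Y}=g(X,\bar Y)$. From now on
$X,Y,Z,U$ denote sections of $T$, and $X\otimes Y^*$ is the endomorphism
$Z\mapsto\ip{Z,Y}X$. A hermitian endomorphism $B$ of $T$ corresponds to the
real $(1,1)$-form $\omega[B]$ given by
\[
\omega[B](X,\bar Y)=i\ip{BX,Y}.
\]
The trace of this form is the complex trace of $B$. We identify scalars with
multiples of the identity.

For a real function $f$, let $f^\sharp$ be the $(1,0)$-part of $\grad f$, so
that
\[
\ip{X,f^\sharp}=Xf,\qquad\ip{f^\sharp,Y}=\bar Yf,\qquad
|df|^2=2|f^\sharp|^2.
\]
Then $f$ is a Killing potential if and only if $f^\sharp$ is holomorphic, and
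$g$ is \emph{extremal} if $\Scal$ is a Killing potential. On $T$ the
Levi-Civita connection is the Chern connection, so
$\nabla_{\bar Y}=\db_{\bar Y}$. A smooth subbundle of $T$ is holomorphic if and
only if the operators $\db_{\bar Y}$ preserve its sections.

\subsection{The Bochner tensor}

Put $R(X,\bar Y)=[\nabla_X,\nabla_{\bar Y}]-\nabla_{[X,\bar Y]}$. The tensor
$\ip{R(X,\bar Y)Z,U}$ is symmetric in $X,Z$ and in $Y,U$. Its contraction
defines $\Ric$, with $\Scal=2\tr\Ric$. The Ricci form $\rho=\omega[\Ric]$ is
$-\frac12dd^c\log$ of the Gram determinant of any local holomorphic frame of
$T$. For $P$ hermitian, set
\begin{equation}\label{eq:RP}
R_P(X,\bar Y)=\ip{X,Y}P+\ip{PX,Y}+PE+EP,\qquad E=X\otimes Y^*.
\end{equation}
This tensor has the symmetries of $R$, and its contraction is $(m+2)P+\tr P$.
So there is a unique decomposition $R=W+R_P$ with $W$ tracefree, and $W$ is the
\emph{Bochner tensor}. A tracefree tensor of this type vanishes when $m=1$.
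The metric has constant holomorphic sectional curvature $k$ if and only if
$W=0$ and $P=k/4$, in which case $\Scal=m(m+1)k$. It is \emph{Bochner-flat} if
$W=0$, and \emph{weakly Bochner-flat} if $W$ is divergence-free.

\begin{lemma}\label{l:bianchi}
Let $s=\Scal/(2m+2)$ and $B=\Ric-s$, so that $\nrho=\omega[B]$ and $\tr B=s$.
Then $W$ is divergence-free if and only if the tensor
$D_{ac\bar b}=\nabla_aB_{c\bar b}-g_{a\bar b}\,s_c$ vanishes.
\end{lemma}
\begin{proof}
By the Bianchi identity, $\nabla_eR_{a\bar bc\bar d}$ is symmetric in $e,a,c$.
Therefore
\[
g^{e\bar d}\nabla_eR_{a\bar bc\bar d}=\nabla_a\Ric_{c\bar b}
=D_{ac\bar b}+G_{ac\bar b},\qquad
G_{ac\bar b}=g_{a\bar b}s_c+g_{c\bar b}s_a,
\]
and $D$ is symmetric in $a,c$. Since $g^{c\bar b}D_{ac\bar b}=0$, the other
trace vanishes too, that is, $g^{e\bar d}\nabla_eB_{c\bar d}=ms_c$. Now
$(m+2)P=B+s/2$, so~\eqref{eq:RP} gives
\[
(m+2)\,g^{e\bar d}\nabla_e(R_P)_{a\bar bc\bar d}
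=2D_{ac\bar b}+(m+2)G_{ac\bar b}.
\]
Hence $g^{e\bar d}\nabla_eW_{a\bar bc\bar d}=\frac m{m+2}D_{ac\bar b}$.
\end{proof}

\section{Hamiltonian $2$-forms in complex notation}\label{s:ham}

\subsection{The equation}

Write $\phi=\omega[A]$, $\sigma=\tr A$ and $\Lambda=\sigma^\sharp$. For $X$ in
$T$, the right hand side of~\eqref{eq:ham} is
$i\,\partial\sigma\wedge g(X,\cdot)$. So~\eqref{eq:ham} says that
\begin{equation}\label{eq:del}
\nabla_XA=X\otimes\Lambda^*,
\end{equation}
or equivalently, on taking adjoints, that
\begin{equation}\label{eq:dbar}
(\db_{\bar Y}A)Z=\ip{Z,Y}\Lambda.
\end{equation}
In indices~\eqref{eq:del} reads $\nabla_aA_{c\bar b}=g_{a\bar b}\,\sigma_c$, and
Lemma~\ref{l:bianchi} gives the following.

\begin{prop}\label{p:wbfham}
For $m\ge2$, the metric is weakly Bochner-flat if and only if $\nrho$ is
hamiltonian.\qed
\end{prop}

\subsection{Holomorphic vector fields}

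\begin{prop}\label{p:hol}
If $\phi$ is hamiltonian, then $p(t)^\sharp$ is holomorphic for all $t\in\R$,
and
\begin{equation}\label{eq:resp}
(t-A)\,p(t)^\sharp=-p(t)\Lambda.
\end{equation}
\end{prop}
\begin{proof}
First, $\Lambda$ is holomorphic. For $m=1$ this is part of the definition. In
general,~\eqref{eq:dbar} reads
$\partial_{\bar b}A_c{}^e=g_{c\bar b}\Lambda^e$ in holomorphic coordinates.
Apply $\partial_{\bar d}$ and skew-symmetrize in $b,d$. Since $g$ is K\"ahler,
we get $g_{c\bar b}\,\partial_{\bar d}\Lambda^e
=g_{c\bar d}\,\partial_{\bar b}\Lambda^e$, whose trace is
$(m-1)\db\Lambda=0$.

Differentiating the determinant with~\eqref{eq:dbar} gives
$\bar Yp(t)=-\ip{\adj(t-A)\Lambda,Y}$. Thus
$p(t)^\sharp=-\adj(t-A)\Lambda$, which implies~\eqref{eq:resp}. Applying
$\db_{\bar Y}$ to~\eqref{eq:resp}, we find
\[
(t-A)\,\db_{\bar Y}p(t)^\sharp
=\ip{p(t)^\sharp,Y}\Lambda-(\bar Yp(t))\Lambda=0.
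\]
At each point, therefore, the polynomial $\db p(t)^\sharp$ vanishes for all but
finitely many $t$, and so for all $t$.
\end{proof}

\section{The local classification}\label{s:class}

\subsection{Constant and non-constant roots}

\begin{defn}
A hermitian endomorphism $A$ of $T$ is \emph{separated} if
$\det(t-A)=\pc(t)\prod_{j=1}^\ell(t-\xi_j)$, where $\pc$ has constant
coefficients and, at every point, each of the smooth functions $\xi_j$ is a
simple eigenvalue having $\xi_j^\sharp$ as a nonzero eigenvector.
\end{defn}

In that case there is an orthogonal decomposition
$T=\cV\oplus\bigoplus_\xi\cH_\xi$, where $\cV$ is spanned by the
$\xi_j^\sharp$ and $\cH_\xi=\ker(\xi-A)$.

\begin{prop}\label{p:sep}
Let $\phi=\omega[A]$ be hamiltonian of order $\ell$, with $M$ connected. Then
$A$ is separated, with $\ell$ non-constant eigenvalues, on a connected dense
open set $M^0$.
\end{prop}
\begin{proof}
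Let $\cV_x$ be the complex span of the vectors $p(t)^\sharp$ at $x$.
By~\eqref{eq:resp}, the nonzero components of $\Lambda$ in the eigenspaces of
$A$ form a basis of $\cV_x$. The $p(t)^\sharp$ are real combinations of these
components, so the largest value of $\dim\cV_x$ is $\ell$. By
Proposition~\ref{p:hol}, the set $M^0$ where this value is attained is the
complement of a proper analytic subset. So $M^0$ is open, dense and connected,
and over it $\cV$ is an $A$-invariant holomorphic subbundle containing
$\Lambda$.

On $\cV$ the eigenvalues $\xi_1<\dots<\xi_\ell$ of $A$ are distinct, hence
smooth. By~\eqref{eq:dbar}, $\db A$ takes values in $\cV$, so $A$ induces a
holomorphic endomorphism of $T/\cV\cong\cV^\perp$. The coefficients of its
characteristic polynomial $\pc$ are holomorphic and real, and therefore
constant. Thus $p=\pc\,q$. The product rule gives
\begin{equation}\label{eq:qsharp}
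q(t)^\sharp=-\sum_j\frac{q(t)}{t-\xi_j}\,\xi_j^\sharp,
\end{equation}
while~\eqref{eq:resp} gives the same formula with $\xi_j^\sharp$ replaced by
the $\xi_j$-component of $\Lambda$. So $\xi_j^\sharp$ is that component, which
is nonzero.

It remains to see that no $\xi_j$ ever equals a root $\xi$ of $\pc$. Let $Z$ be
a nonvanishing local section of the $\xi$-eigenbundle of $A$ on $\cV^\perp$.
Differentiating $AZ=\xi Z$ gives $(\xi-A)\db_{\bar Z}Z=|Z|^2\Lambda$. Hence
$\Lambda$ is orthogonal to $\ker(\xi-A)$. But
$\ip{\Lambda,\xi_j^\sharp}=|\xi_j^\sharp|^2\ne0$.
\end{proof}

\subsection{A criterion}\label{s:crit}

Let $A$ be any separated endomorphism on a K\"ahler manifold. Then
$\Lambda=\sum_j\xi_j^\sharp=\sigma_1^\sharp$, and~\eqref{eq:qsharp} shows that
\begin{equation}\label{eq:resq}
(t-A)\,q(t)^\sharp=-q(t)\Lambda.
\end{equation}
Define $g_\xi$ and $\omega_\xi$ to be the $\cH_\xi$-components of $g$ and
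$\omega$, divided by $q(\xi)$. Put
\[
\Delta_j=q'(\xi_j),\qquad\Theta_j=\Delta_j|d\xi_j|^2,\qquad
\beta_j=d^c\xi_j/\Theta_j.
\]
For a real polynomial $f$ of degree less than $\ell$, with constant
coefficients, consider the $(1,0)$-form
\begin{equation}\label{eq:zeta}
\zeta_f=\sum_j\frac{2f(\xi_j)}{\Theta_j}\,\partial\xi_j
=\sum_jf(\xi_j)\Bigl(\frac{d\xi_j}{\Theta_j}+i\beta_j\Bigr).
\end{equation}
It vanishes on each $\cH_\xi$, and $\zeta_f(\xi_j^\sharp)=f(\xi_j)/\Delta_j$.
So~\eqref{eq:qsharp} and the Lagrange interpolation formula give
\begin{equation}\label{eq:dual}
\zeta_f\bigl(q(t)^\sharp\bigr)=-f(t).
\end{equation}
In particular the $\zeta_f$ span the dual of $\cV$.

\begin{lemma}\label{l:crit}
Let $A$ be separated. Then $\omega[A]$ is hamiltonian if and only if
\begin{itemize}
\item[(a)] $\cV$ and all the $\cV\oplus\cH_\xi$ are holomorphic subbundles of
$T$, and
\item[(b)] $\db\zeta_f=-i\sum_\xi f(\xi)\,\omega_\xi$ whenever $\deg f<\ell$.
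\end{itemize}
\end{lemma}
\begin{proof}
If $\zeta_f(Z)$ is constant, the Leibniz rule gives
\begin{equation}\label{eq:leib}
\db\zeta_f(Z,\bar Y)=\zeta_f(\db_{\bar Y}Z).
\end{equation}
This applies to $Z=q(t)^\sharp$ and to sections of $\cH_\xi$.

Either side of the asserted equivalence implies that the $q(t)^\sharp$ are
holomorphic. For a hamiltonian form this is Proposition~\ref{p:hol}. Under (a)
and (b), the vector $\db_{\bar Y}q(t)^\sharp$ lies in $\cV$ and is annihilated
by every $\zeta_f$, by~\eqref{eq:leib}. So we may assume that the
$q(t)^\sharp$, and with them $\Lambda$ and $\cV$, are holomorphic. Then (b)
holds on pairs $(Z,\bar Y)$ with $Z\in\cV$, both sides being zero.
Also~\eqref{eq:dbar} holds for $Z\in\cV$, since $\db_{\bar Y}$
of~\eqref{eq:resq} is
$(\db_{\bar Y}A)q(t)^\sharp=\ip{q(t)^\sharp,Y}\Lambda$.

Now let $Z$ be a section of $\cH_\xi$. Then
$(\db_{\bar Y}A)Z=(\xi-A)\db_{\bar Y}Z$. In view of~\eqref{eq:resq} at $t=\xi$,
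equation~\eqref{eq:dbar} for $Z$ becomes
\begin{equation}\label{eq:second}
\db_{\bar Y}Z\equiv-\frac{\ip{Z,Y}}{q(\xi)}\,q(\xi)^\sharp\pmod{\cH_\xi}.
\end{equation}
By~\eqref{eq:dual}, this holds if and only if $\db_{\bar Y}Z$ lies in
$\cV\oplus\cH_\xi$ and, for all $f$,
\[
\zeta_f(\db_{\bar Y}Z)=f(\xi)\ip{Z,Y}/q(\xi)=-if(\xi)\,\omega_\xi(Z,\bar Y).
\]
By~\eqref{eq:leib}, these two conditions are what remains of (a) and (b).
\end{proof}

\subsection{The normal form}\label{s:nf}

We first rewrite~\eqref{eq:nf} and~\eqref{eq:phi} in diagonal form. The
polynomial
$\sum_r(-1)^{r-1}\sigma_{r-1}(\hat\xi_j)t^{\ell-r}=q(t)/(t-\xi_j)$ takes the
value $\delta_{jk}\Delta_j$ at $\xi_k$. So the substitutions
\begin{equation}\label{eq:dict}
\theta_r=(-1)^{r-1}\sum_j\xi_j^{\ell-r}\beta_j,\qquad
\Delta_j\beta_j=\sum_r\sigma_{r-1}(\hat\xi_j)\theta_r
\end{equation}
are inverse to each other. Put $F_j=\pc\Theta_j$, and note that
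$p'(\xi_j)=\pc(\xi_j)\Delta_j$, that
$d\sigma_r=\sum_j\sigma_{r-1}(\hat\xi_j)d\xi_j$, and that
$\xi_j\sigma_{r-1}(\hat\xi_j)=\sigma_r-\sigma_r(\hat\xi_j)$.
Then~\eqref{eq:nf} and~\eqref{eq:phi} are equivalent to
\begin{equation}\label{eq:diag}\begin{gathered}
g=\sum_\xi q(\xi)g_\xi
+\sum_j\Delta_j\Bigl(\frac{d\xi_j^2}{\Theta_j}+\Theta_j\beta_j^2\Bigr),\qquad
Jd\xi_j=\Theta_j\beta_j,\\
\omega=\sum_\xi q(\xi)\omega_\xi+\sum_j\Delta_j\,d\xi_j\wedge\beta_j,\qquad
\phi=\sum_\xi\xi\,q(\xi)\omega_\xi+\sum_j\xi_j\Delta_j\,d\xi_j\wedge\beta_j,
\end{gathered}\end{equation}
together with the structure equation
\begin{equation}\label{eq:str}
d\Bigl(\sum_jf(\xi_j)\beta_j\Bigr)=-\sum_\xi f(\xi)\,\omega_\xi
\qquad(\deg f<\ell).
\end{equation}
When these hold, the terms $\sum_\xi dq(\xi)\wedge\omega_\xi$ and
$-\sum_rd\sigma_r\wedge d\theta_r$ in $d\omega$ cancel, leaving
\begin{equation}\label{eq:domega}
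d\omega=\sum_\xi q(\xi)\,d\omega_\xi.
\end{equation}

\begin{thm}\label{t:one}
Let $\phi$ be a hamiltonian $2$-form of order $\ell$ on a connected K\"ahler
manifold. Then~\eqref{eq:nf} and~\eqref{eq:phi} hold near each point of $M^0$.
\end{thm}
\begin{proof}
By Proposition~\ref{p:sep}, $A$ is separated on $M^0$, and
then~\eqref{eq:diag} just restates the definitions of section~\ref{s:crit}.
Three things remain to be shown.

\emph{Each $\Theta_j$ is locally a function of $\xi_j$.} Put $u_j=2/\Theta_j$.
The form $\db\zeta_f$ is imaginary by Lemma~\ref{l:crit}(b). So is
$\db(f(\xi_j)\partial\xi_j)$, which is $\db\partial$ of a real function. Hence
\[
\sum_jf(\xi_j)\operatorname{Re}(\db u_j\wedge\partial\xi_j)=0.
\]
At a given point the numbers $f(\xi_j)$ are arbitrary, so
$\partial u_j\wedge\db\xi_j=\partial\xi_j\wedge\db u_j$ for each $j$. As
$\partial\xi_j\ne0$, this forces $\partial u_j$ to be a real multiple of
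$\partial\xi_j$, that is, $du_j\wedge d\xi_j=0$.

\emph{The structure equation holds.} By the first step $\partial\zeta_f=0$.
So~\eqref{eq:str} is the imaginary part of Lemma~\ref{l:crit}(b).

\emph{Each $\omega_\xi$ comes from a K\"ahler manifold $S_\xi$.} By
Lemma~\ref{l:crit}(a) the subbundle
$\cH_\xi^\perp=\cV\oplus\bigoplus_{\eta\ne\xi}\cH_\eta$ is holomorphic. Its
annihilator $\cN_\xi\subset T^*$ therefore has local holomorphic frames
$(\alpha_k)$. We can write $\omega_\xi=\sum_k\gamma_k\wedge\bar\alpha_k$ with
$\gamma_k$ of type $(1,0)$, and so
\[
\partial\omega_\xi=\sum_k\partial\gamma_k\wedge\bar\alpha_k
\quad\text{lies in}\quad{\textstyle\bigwedge^2}T^*\otimes\bar\cN_\xi.
\]
The sum of the $\cN_\xi$ is direct, and
$\sum_\xi q(\xi)\partial\omega_\xi=0$ by~\eqref{eq:domega}. Hence each
$\partial\omega_\xi$ vanishes, and the real form $\omega_\xi$ is closed. Its
kernel $\cH_\xi^\perp$ is then involutive, so it is locally tangent to the
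fibres of a holomorphic submersion $\pi_\xi$ onto a complex manifold $S_\xi$.
Being closed and zero on contraction with the fibres, $\omega_\xi$ descends to
a closed $(1,1)$-form on $S_\xi$. This form is definite, with the sign of
$q(\xi)$.
\end{proof}

By the formula for $d\theta_r$, we may write $\theta_r=dt_r+\alpha_r$ locally,
with $\alpha_r$ a $1$-form on $\prod_\xi S_\xi$. The $\xi_j$, $t_r$ and
$\pi_\xi$ then identify a neighbourhood with a connected product
$\prod_jI_j\times V\times\prod_\xi S_\xi$. Here $V$ is open in $\R^\ell$, and
the $I_j$ are disjoint intervals containing no constant root. We work in such a
chart from now on.

\begin{rem}
The objects $\xi_j$, $\Theta_j$, $\theta_r$ and $\omega_\xi$ are defined on all
of $M^0$, and the formulae hold there. Only the quotients $S_\xi$, and the
expression of $\Theta_j$ as a function of $\xi_j$, are local. This cannot be
avoided. On $\R^2\smallsetminus\{x\ge0,\,y=0\}$ take
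$g=dx^2/\Theta+\Theta\,dy^2$ and $\phi=x\omega$, where $\Theta=1$ for $x\le1$
and $\Theta$ is continued by different functions of $x$ for $y>0$ and $y<0$.
\end{rem}

\subsection{The converse}

\begin{thm}\label{t:two}
Let $g$ be a riemannian metric of the form~\eqref{eq:nf}, where $J$ acts on
forms pulled back from $S_\xi$ by the complex structure of $S_\xi$. Then
$(g,J,\omega)$ is K\"ahler, and~\eqref{eq:phi} is a hamiltonian $2$-form of
order $\ell$.
\end{thm}
\begin{proof}
Put $\Theta_j=F_j/\pc$, and define $\beta_j$ by~\eqref{eq:dict} and $\zeta_f$
by the last expression in~\eqref{eq:zeta}. The real part of $\zeta_f$ is
closed, so~\eqref{eq:str} gives
\[
d\zeta_f=-i\sum_\xi f(\xi)\,\omega_\xi,
\]
which has type $(1,1)$. The $\zeta_f$ and the differentials of holomorphic
coordinates on the $S_\xi$ span the $(1,0)$-forms. Hence $J$ is integrable,
and $d\omega=0$ by~\eqref{eq:domega}.

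By~\eqref{eq:diag}, $\phi=\omega[A]$ with $A$ separated, and $\Theta_j$,
$\omega_\xi$, $\zeta_f$ have the meaning given to them in
section~\ref{s:crit}. We have just checked condition (b) of
Lemma~\ref{l:crit}. Condition (a) holds because $\cV$ and $\cV\oplus\cH_\xi$
are tangent to the fibres of the holomorphic projections to
$\prod_\eta S_\eta$ and $\prod_{\eta\ne\xi}S_\eta$. So $\phi$ is hamiltonian,
and its order is $\ell$ by~\eqref{eq:qsharp}.
\end{proof}

\section{Special curvature}\label{s:special}

\subsection{An interpolation formula}

By a \emph{datum} $f$ we mean a smooth real function $f_j$ on each $I_j$,
together with a closed real $(1,1)$-form $f_\xi$ on each $S_\xi$. A real
polynomial $f$ of any degree is regarded as the datum $f_j=f|_{I_j}$,
$f_\xi=f(\xi)\omega_\xi$. To a datum we attach the closed $2$-form
\[
\Psi(f)=d\Bigl(\sum_jf_j(\xi_j)\beta_j\Bigr)+\sum_\xi f_\xi.
\]

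\begin{lemma}\label{l:interp}
Let $L(t)$ be the polynomial of degree less than $\ell$, with coefficients
depending on $\xi_1,\dots,\xi_\ell$, such that $L(\xi_j)=f_j(\xi_j)$ for all
$j$. Then
\begin{equation}\label{eq:Psi}
\Psi(f)=\sum_j(f_j'-L')(\xi_j)\,d\xi_j\wedge\beta_j
+\sum_\xi\bigl(f_\xi-L(\xi)\omega_\xi\bigr).
\end{equation}
Consequently\textup:
\begin{enumerate}
\item if $f$ is a polynomial, with quotient $Q$ on division by $q$, then
$\Psi(f)=\omega[Q(A)]$\textup;
\item $\Psi(f)=0$ if and only if $f$ is a polynomial of degree less than
$\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L=\sum_kL_kt^k$. Differentiating $L(\xi_j)=f_j(\xi_j)$ gives
\begin{equation}\label{eq:dL}
\sum_k\xi_j^k\,dL_k=(f_j'-L')(\xi_j)\,d\xi_j.
\end{equation}
Now apply $d$ to $\sum_jf_j(\xi_j)\beta_j=\sum_kL_k\sum_j\xi_j^k\beta_j$.
Using~\eqref{eq:dL} and~\eqref{eq:str}, we obtain~\eqref{eq:Psi}.

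In (i) we have $f-L=Qq$. So the coefficients in~\eqref{eq:Psi} are
$Q(\xi_j)\Delta_j$ and $Q(\xi)q(\xi)$, and we compare with~\eqref{eq:diag}. In
(ii), if $\Psi(f)=0$ then every term of~\eqref{eq:Psi} vanishes.
By~\eqref{eq:dL} the polynomial $\sum_kt^kdL_k$ has $\ell$ distinct roots, so
$L$ has constant coefficients, and $f$ is the datum $L$. The converse is a case
of (i).
\end{proof}

In particular,
\begin{equation}\label{eq:low}
\Psi(t^\ell)=\omega,\quad
\Psi(t^{\ell+1})=\omega[A+\sigma_1],\quad
\Psi(t^{\ell+2})=\omega[A^2+\sigma_1A+\sigma_1^2-\sigma_2].
\end{equation}

\subsection{The Ricci form and scalar curvature}

Let $\rho_\xi$ be the Ricci form of $S_\xi$.

\begin{prop}\label{p:ricci}
We have $\rho=-\frac12\Psi(f)$ for the datum $f_j=F_j'/\pc$,
$f_\xi=-2\rho_\xi$. Moreover,
\begin{equation}\label{eq:scal}
\Scal=\sum_\xi\frac{\Scal_\xi}{q(\xi)}-\sum_j\frac{F_j''(\xi_j)}{p'(\xi_j)}.
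\end{equation}
\end{prop}
\begin{proof}
The fields $\sigma_r^\sharp=\sum_j\sigma_{r-1}(\hat\xi_j)\xi_j^\sharp$ form a
holomorphic frame of $\cV$. By~\eqref{eq:dict} and the Vandermonde determinant,
$\det(\sigma_{r-1}(\hat\xi_j))^2=\prod_j|\Delta_j|$. So this frame has Gram
determinant $2^{-\ell}\prod_j|\Theta_j|$. Complete it by holomorphic lifts of
coordinate frames on the $S_\xi$. This multiplies the Gram determinant by
$\prod_\xi|q(\xi)|^{m_\xi}|\det g_\xi|$. As
$\prod_\xi|q(\xi)|^{m_\xi}=\prod_j|\pc(\xi_j)|$, we get
\[
\rho=\sum_\xi\rho_\xi-\tfrac12\,dd^c\sum_j\log|F_j(\xi_j)|.
\]
This is the first claim, because $d^c\log|F_j(\xi_j)|=f_j(\xi_j)\beta_j$.

The trace of~\eqref{eq:Psi} now gives
\[
\Scal=\sum_\xi\frac{\Scal_\xi+m_\xi L(\xi)}{q(\xi)}
-\sum_j\frac{(f_j'-L')(\xi_j)}{\Delta_j}.
\]
The rational function $(\pc L)'/p$ is $O(t^{-2})$ at infinity, so its residues
add up to zero:
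\[
\sum_\xi\frac{m_\xi L(\xi)}{q(\xi)}+\sum_j\frac{L'(\xi_j)}{\Delta_j}
+\sum_j\frac{(\pc'f_j)(\xi_j)}{p'(\xi_j)}=0.
\]
Subtracting, and using $(\pc f_j)'=F_j''$, we obtain~\eqref{eq:scal}.
\end{proof}

\subsection{The extremal case}

\begin{prop}\label{p:ext}
Part \textup{(i)} of the main theorem holds, and
$\Scal=-a_0\bigl(\sigma_1+\sum_\xi\xi\bigr)-a_1$.
\end{prop}
\begin{proof}
Let $\check q=q\prod_\xi(t-\xi)$, and let $\lambda,\mu$ run over its $\check m$
roots, which are simple. Then~\eqref{eq:scal} reads
\begin{equation}\label{eq:scal2}
\Scal=-\sum_\lambda\frac{w_\lambda}{\check q'(\lambda)},\qquad
w_{\xi_j}=\frac{F_j''(\xi_j)}{\pcm(\xi_j)},\qquad
w_\xi=-\Scal_\xi\prod_{\eta\ne\xi}(\xi-\eta).
\end{equation}
The conditions in (i) say that $w_\lambda=a(\lambda)$ for all $\lambda$. If
they hold, then $-\Scal$ is the sum of the residues of $a/\check q$, namely
$a_0\sum_\lambda\lambda+a_1$. So $\Scal^\sharp=-a_0\Lambda$ is a holomorphic
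section of $\cV$. The criteria for constant and zero scalar curvature follow.
(For $\ell=0$, the polynomial of least degree has $a_0=0$.)

Conversely, let $\Scal^\sharp$ be a holomorphic section of $\cV$.
Differentiating~\eqref{eq:scal} along $\cH_\xi$ shows that each $\Scal_\xi$ is
constant. If $\ell=0$, any $a$ of degree less than $\check m$ interpolating the
$w_\xi$ will do, so let $\ell\ge1$. Now $\Scal$ is a function of
$\sigma_1,\dots,\sigma_\ell$. Its partial derivatives are the components of
$\Scal^\sharp$ in the holomorphic frame $(\sigma_r^\sharp)$. They are real and
holomorphic, hence constant. So $\Scal$ is affine in $\xi_1$ when
$\xi_2,\dots,\xi_\ell$ are fixed. Solving~\eqref{eq:scal2} for $w_{\xi_1}$
gives
\[
\frac{F_1''(\xi_1)}{\pcm(\xi_1)}
=-\Scal\prod_{\lambda\ne\xi_1}(\xi_1-\lambda)
+\sum_{\lambda\ne\xi_1}w_\lambda\prod_{\mu\ne\lambda,\xi_1}
\frac{\xi_1-\mu}{\lambda-\mu}.
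\]
The right hand side is a polynomial $a$ in $\xi_1$, of degree at most
$\check m$, with $a(\lambda)=w_\lambda$ at each of the other roots. The left
hand side shows that $a$ does not depend on the values chosen for
$\xi_2,\dots,\xi_\ell$. Hence $w_\lambda=a(\lambda)$ identically, for every
$\lambda$.
\end{proof}

\subsection{The weakly Bochner-flat case}

From here on $m\ge2$. We put $\kappa=\sum_\xi m_\xi\xi$, so that
$\sigma=\sigma_1+\kappa$.

\begin{prop}\label{p:wbf}
Part \textup{(ii)} of the main theorem holds, and
\begin{equation}\label{eq:ric}
\Ric=-\tfrac12\bigl(b_{-1}(A+\sigma_1)+b_0\bigr).
\end{equation}
\end{prop}
\begin{proof}
The linear bijection $\psi\mapsto\psi+(\tr\psi)\omega$ sends $\nrho$ to $\rho$.
By~\eqref{eq:low}, it sends the real span of $\phi$ and $\omega$ onto that of
$\Psi(t^{\ell+1})$ and $\Psi(t^\ell)$. So $\nrho$ lies in the first span if and
only if
\[
-2\rho=\Psi(b_{-1}t^{\ell+1}+b_0t^\ell)
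\]
for some constants $b_{-1},b_0$, which is~\eqref{eq:ric}. By
Proposition~\ref{p:ricci} and Lemma~\ref{l:interp}(ii), this holds exactly when
the datum $(F_j'/\pc,-2\rho_\xi)$ is a polynomial
$b=b_{-1}t^{\ell+1}+b_0t^\ell+\cdots$. That is to say, $F_j'=\pc\,b$ and
$\rho_\xi=-\frac12b(\xi)\omega_\xi$, as required.

In this case $\nrho$ is hamiltonian, so $g$ is weakly Bochner-flat by
Proposition~\ref{p:wbfham}. The same proposition allows us to take
$\phi=\nrho$ on any weakly Bochner-flat manifold. The K\"ahler--Einstein and
Ricci-flat criteria follow from~\eqref{eq:ric}. Indeed $A$ is scalar only if
$\ell=0$ and $N=1$, and then the polynomial of least degree has $b_{-1}=0$.
\end{proof}

\subsection{The Bochner-flat case}

Suppose that the conditions in (ii) hold. Define constants $C,C'$ by
\begin{equation}\label{eq:CC}
b_{-1}=(m+2)C,\qquad b_0=(m+1)C'+\kappa C.
\end{equation}
Solving $(m+2)P+\tr P=\Ric$ with~\eqref{eq:ric}, we find that $R=W+R_P$ with
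\begin{equation}\label{eq:P}
P=-\tfrac12CA-\tfrac14(C\sigma_1+C').
\end{equation}

\begin{lemma}\label{l:comm}
All the $W(X,\bar Y)$ commute with $A$ if and only if there is a polynomial
$\Theta=Ct^{\ell+2}+C't^{\ell+1}+\cdots$ such that $\Theta_j=\Theta$ for all
$j$ and $\Theta(\xi)=0$ for all $\xi$.
\end{lemma}
\begin{proof}
Let $H=\nabla\Lambda$, so that $\omega[2H]=dd^c\sigma$, and let
$E=X\otimes Y^*$. Differentiating~\eqref{eq:dbar} and~\eqref{eq:del} gives
\begin{equation}\label{eq:RA}
[R(X,\bar Y),A]=HX\otimes Y^*-X\otimes(HY)^*=[H,E].
\end{equation}
By~\eqref{eq:RP} and~\eqref{eq:P},
\[
[R_P(X,\bar Y),A]=[PE+EP,A]=\tfrac12\bigl[CA^2+(C\sigma_1+C')A,\,E\bigr].
\]
Scalars do not affect commutators. So, by~\eqref{eq:low},
\[
2[W(X,\bar Y),A]=[G,E],\qquad\text{where}\quad
\omega[G]=dd^c\sigma-\Psi(Ct^{\ell+2}+C't^{\ell+1}).
\]
This vanishes for all $X,Y$ if and only if $G$ is scalar. Such a scalar is a
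constant $C''$, because $\omega[G]$ is closed and $m\ge2$. The condition is
therefore that
\[
dd^c\sigma=\Psi(Ct^{\ell+2}+C't^{\ell+1}+C''t^\ell)
\]
for some $C''$. But $d^c\sigma=\sum_j\Theta_j\beta_j$, so $dd^c\sigma=\Psi(f)$
for the datum $f_j=\Theta_j$, $f_\xi=0$. Now apply Lemma~\ref{l:interp}(ii).
\end{proof}

\begin{lemma}\label{l:block}
Suppose that all the $W(X,\bar Y)$ commute with $A$. Then $W=0$ if and only if
each $g_\xi$ has constant holomorphic sectional curvature.
\end{lemma}
\begin{proof}
On eigenvectors of $A$, $\ip{W(X,\bar Y)Z,U}$ vanishes unless $Z$ and $U$ have
the same eigenvalue. By the symmetries of $W$, it vanishes unless all four
vectors do. So $W$ is the direct sum of its restrictions to the eigenspaces,
and each restriction is tracefree. Those to the lines spanned by the
$\xi_j^\sharp$ are therefore zero.

Let $D$ be the connection induced on $\cH_\xi$ by orthogonal projection, and
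put $v=-q(\xi)^\sharp/q(\xi)$. For a section $Z$ of $\cH_\xi$,
equation~\eqref{eq:del} gives $(\xi-A)\nabla_XZ=\ip{Z,\Lambda}X=0$. Together
with~\eqref{eq:second}, this shows that
\[
\nabla_XZ=D_XZ,\qquad\nabla_{\bar Y}Z=D_{\bar Y}Z+\ip{Z,Y}v.
\]
Now $D$ is the Chern connection of
$T/\cH_\xi^\perp=\pi_\xi^*T^{1,0}S_\xi$ for the metric $q(\xi)g_\xi$. Its
curvature is $R^\xi-\partial\db\log|q(\xi)|$, where $R^\xi$ is the curvature of
$g_\xi$. For $U$ in $\cH_\xi$ we have
$\ip{\nabla_Xv,U}=-\ip{v,\nabla_{\bar X}U}=-|v|^2\ip{X,U}$. Hence, for
$X,Y,Z,U$ in $\cH_\xi$,
\[
\ip{(R-R^\xi)(X,\bar Y)Z,U}
=-\partial\db\log|q(\xi)|(X,\bar Y)\,\ip{Z,U}-|v|^2\ip{Z,Y}\ip{X,U}.
\]
The left hand side is unchanged by symmetrization in $X,Z$ and in $Y,U$, which
turns the right hand side into a tensor of the form~\eqref{eq:RP} on $\cH_\xi$.
The restriction of $R_P$ to $\cH_\xi$ is of that form too. So the restriction
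of $W$ to $\cH_\xi$ is the tracefree part of $R^\xi$, the Bochner tensor of
$g_\xi$. Since $g_\xi$ is K\"ahler--Einstein, with constant scalar curvature,
this vanishes exactly when $g_\xi$ has constant holomorphic sectional
curvature.
\end{proof}

\begin{prop}\label{p:bf}
Part \textup{(iii)} of the main theorem holds.
\end{prop}
\begin{proof}
The formula $\Theta=c\prod_\xi(t-\xi)$ matches polynomials $c$ of degree at
most $\hat m+2$ with polynomials $\Theta$ of degree at most $\ell+2$ vanishing
at every $\xi$. In these terms, the conditions in (iii) say that
$\Theta_j=\Theta$ for all $j$, and that $g_\xi$ has constant holomorphic
sectional curvature $-\Theta'(\xi)$.

For any such $\Theta=Ct^{\ell+2}+C't^{\ell+1}+\cdots$, the function
\[
b_\Theta=\frac{(\pc\Theta)'}{\pc}=\Theta'+\Theta\sum_\xi\frac{m_\xi}{t-\xi}
\]
is a polynomial of degree at most $\ell+1$, with
$b_\Theta(\xi)=(m_\xi+1)\Theta'(\xi)$. Its two top coefficients are given
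by~\eqref{eq:CC}, since the sum is $(m-\ell)t^{-1}+\kappa t^{-2}+\cdots$ at
infinity. So the conditions in (iii) imply those in (ii) with $b=b_\Theta$, and
then $W=0$ by Lemmas~\ref{l:comm} and~\ref{l:block}.

Conversely, suppose that $W=0$ and that $\nrho$ is a constant linear
combination of $\phi$ and $\omega$. By Proposition~\ref{p:wbfham}, this can be
arranged on any Bochner-flat manifold by taking $\phi=\nrho$.
Proposition~\ref{p:wbf} provides $b$, and Lemma~\ref{l:comm} provides $\Theta$.
We have $b=b_\Theta$: for $\ell\ge1$ both equal $F_1'/\pc$ on $I_1$, and for
$\ell=0$ both are determined by~\eqref{eq:CC}. By Lemma~\ref{l:block}, $g_\xi$
has constant holomorphic sectional curvature, and its value is
$-b(\xi)/(m_\xi+1)=-\Theta'(\xi)$.

Finally, $R=R_P$ with $P$ as in~\eqref{eq:P} and $C=c_{-2}$. If $c_{-2}=0$,
then $C'=c_{-1}$, and $g$ has constant holomorphic sectional curvature
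$-c_{-1}$. If $c_{-2}\ne0$, then $A$ is not scalar, since for $\ell=0$ and
$N=1$ the polynomial of least degree has $c_{-2}=0$. So $P$ is not scalar
either, and the holomorphic sectional curvature is not constant.
\end{proof}

\end{document}
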